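\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sobolev embeddings with arbitrary radial weights]{Weighted Sobolev embeddings and Caffarelli-Kohn-Nirenberg inequalities with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabier has determined the power weights for which a function is controlled in a weighted $L^r$ space by a weighted $L^p$ norm of its gradient together with a weighted $L^q$ or supremum norm.

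This paper characterizes the corresponding multiplicative inequalities when the two given weights are arbitrary radial functions and the target space is $L^r(\mu)$ for an arbitrary Radon measure $\mu$, radial or not. The criteria are explicit and cover all the exponents $1<p<\infty$, $0<q\le\infty$ and $0<r<\infty$. They give the best constant up to a factor independent of the weights. When $q=p$, the embeddings themselves are characterized. No doubling, Muckenhoupt or Poincar\'e condition is assumed.

The main step is an extension of Wolff's inequality to every radial weight. Balls are replaced by polar boxes whose eccentricity measures the local failure of the Muckenhoupt condition.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In what follows, $N\ge2$, $\R^N_*:=\R^N\setminus\{0\}$, $1<p<\infty$ and $p':=p/(p-1)$. Let $v,w:(0,\infty)\to[0,\infty]$ be measurable functions, also viewed as radial functions on $\R^N_*$. The only hypothesis about them is
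\begin{equation}\label{hyp}
v\in L^1_{loc}(0,\infty),\qquad v^{1-p'}\in L^1_{loc}(0,\infty),
\end{equation}
the usual requirement for the definition of a weighted Sobolev space \cite{KuOp84}. Let $X$ be the space of continuous functions in $W^{1,1}_{loc}(\R^N_*)$, or else its subspace of functions vanishing near $0$, or near $\infty$, or near both. For $0<q\le\infty$, set
\[
W^{1,(q,p)}_{\{w,v\}}:=\{u\in X:\|wu\|_q<\infty,\ \|\nabla u\|_{v,p}<\infty\},
\]
where $\|\cdot\|_q$ is the (quasi) norm of $L^q(\R^N)$ and $\|\nabla u\|_{v,p}:=\|v^{1/p}\nabla u\|_p$. Given a nonnegative Radon measure $\mu$ on $\R^N_*$, $0<r<\infty$ and $0<\theta\le1$, we consider the multiplicative inequality
\begin{equation}\label{ckn}
\|u\|_{L^r(\mu)}\le K\|\nabla u\|_{v,p}^{\theta}\|wu\|_q^{1-\theta},\qquad\forall u\in W^{1,(q,p)}_{\{w,v\}},
\end{equation}
and, when $q=p$, the embedding
\begin{equation}\label{emb}
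\|u\|_{L^r(\mu)}\le K_0(\|\nabla u\|_{v,p}+\|wu\|_p),\qquad\forall u\in W^{1,(p,p)}_{\{w,v\}}.
\end{equation}
The letters $K,K_0\in[0,\infty]$ always stand for the best constants.

When $v$, $w$ and the density of $\mu$ are powers of $|x|$, \eqref{ckn} is the Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN84}. Rabier found all the power weights for which the space defined without any boundary condition embeds into $L^r(\mu)$, first when $q<\infty$ \cite{Ra12} and next when $q=\infty$ \cite{Ra11}. Apart from one case with $q<\infty$, each of his embeddings comes from a multiplicative inequality. Dilations are essential to that work.

For other weights, three kinds of results are available. The first is Maz'ya's theory \cite{Ma11}. It applies to general weights, but its criteria involve the capacities of arbitrary sets, which remain to be evaluated.

The second concerns regular weights. If $v=1$, explicit criteria for a measure $\mu$ were found by Adams \cite{Ad73} for $r>p$, by Kerman and Sawyer \cite{KeSa86} for $r=p$ and by Cascante, Ortega and Verbitsky \cite{COV00} for $r<p$. All three can be derived from Wolff's inequality \cite{HeWo83}. That inequality has been extended to Muckenhoupt weights \cite{Ad86} and to doubling weights with a Poincar\'e inequality \cite{Mi96}. Outside these classes, two-weight estimates for the Riesz potential \cite{SaWh92} still give sufficient conditions, but they are not necessary (see Section \ref{example}).

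The third is one-dimensional. On an interval, arbitrary weights are handled by the theorems of Muckenhoupt \cite{Mu72}, Bradley \cite{Br78} and Oinarov \cite{Oi93}. Such results also settle the problems which reduce to radial functions, like the Hardy inequalities of \cite{GhMo11}. When the tangential derivatives matter, the results known to us put structural conditions on the weights; see \cite{OpKu90} and, for some non-doubling radial weights, \cite{Ho22}.

Our purpose is to give explicit necessary and sufficient conditions for \eqref{ckn} and \eqref{emb} under \eqref{hyp} alone. They are expressed through a family of boxes, which we now describe. By convention, $0\cdot\infty=0$, and $z^\infty$ is $0$ if $0\le z\le1$ and $\infty$ if $z>1$.

Write $x=\rho y$ with $\rho>0$ and $y\in\Sp$. The function
\[
s(\rho):=\int_1^\rho\big(v(\xi)\xi^{N-1}\big)^{1-p'}d\xi
\]
maps $(0,\infty)$ onto an open interval $I$, and both $s$ and its inverse are locally absolutely continuous. We use it to identify $\R^N_*$ with $I\times\Sp\subset\R\times\Sp$. For $t>0$, let $\omega$ and $\nu_t$ be the images under $s$ of the measures
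\[
v(\rho)\rho^{N-1-p}d\rho\qquad\text{and}\qquad(tw(\rho))^q\rho^{N-1}d\rho,
\]
respectively. They are extended by $0$ to $\R$, with one exception. If the functions of $X$ must vanish near a finite endpoint of $I$, then $\nu_t$ is given the density $\infty$ beyond that endpoint.

Let $\B_0:=\{\Sp\}$. For $k\ge1$, let $\B_k$ be the partition of $\Sp$ obtained by radial projection of the dyadic subcubes of side $2^{2-k}$ of the faces of $[-1,1]^N$. Boundary points are assigned so that the partitions are nested. If $J$ is a bounded interval, $\kappa J$ is the concentric interval of length $\kappa|J|$. If $J$ meets $I$, its \emph{aperture} is
\begin{equation}\label{aperture}
\alpha_J:=\big(|J|^{p-1}\omega(3J)\big)^{1/p}\in(0,\infty],
\end{equation}
and $k(J)$ is the least integer $k\ge0$ such that $2^{-k}\le\alpha_J$. We call $J$ \emph{$t$-admissible} if it meets $I$ and
\begin{equation}\label{adm}
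|J|^{p-1}\nu_t(3J)\le1.
\end{equation}
The family $\T_t$ consists of the boxes $Q=J\times B$, where $J$ is a $t$-admissible (half-open) dyadic interval and $B\in\B_{k(J)}$. Since $\alpha_J$ is nondecreasing in $J$, two boxes are either nested or disjoint. Finally, set
\begin{equation}\label{wolff}
R_Q:=|J|\,|B|^{1-p'},\qquad \W_t\mu:=\sum_{Q\in\T_t}R_Q\,\mu(Q)^{p'-1}\one_Q.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{hyp}, let $0<q\le\infty$, $0<r<\infty$ and $0<\theta\le1$, and set
\[
\beta:=r\Big(\frac\theta p+\frac{1-\theta}q\Big),\qquad\gamma:=(1-\theta)r.
\]
For $t>0$, define $A(t)$ as follows.

\noindent (i) If $\beta>1$,
\[
A(t):=\sup_{Q\in\T_t}\mu(Q)\Big(\sum_{Q'\in\T_t,\ Q'\supseteq Q}R_{Q'}\Big)^{(p-1)\beta}.
\]
(ii) If $\beta=1$,
\[
A(t):=\sup_{Q\in\T_t}\Big(\frac1{\mu(Q)}\sum_{Q'\in\T_t,\ Q'\subseteq Q}R_{Q'}\mu(Q')^{p'}\Big)^{p-1},
\]
where the quotient is $0$ if $\mu(Q)=0$ and $\infty$ if $\mu(Q)=\infty$.

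\noindent (iii) If $\beta<1$, and with $t_\lambda:=t\lambda^{1-p/q}$,
\[
A(t):=\sup_{\tau>0}\tau^\beta\Big(\sum_{\lambda\in2^{\mathbb Z}}\lambda^r\mu\big\{\lambda^{r-p}(\W_{t_\lambda}\mu)^{p-1}>\tau\big\}\Big)^{1-\beta}.
\]
Then \eqref{ckn} holds with a finite constant if and only if $t^\gamma A(t)$ is bounded, and
\[
K^r\approx\sup_{t>0}t^\gamma A(t).
\]
Furthermore, if $q=p$ (so that $\beta=r/p$), then \eqref{emb} holds with a finite constant if and only if $A(1)<\infty$, and $K_0^r\approx A(1)$. The constants in these equivalences depend only on $N,p,q,r$ and $\theta$.
\end{theorem}

When $q=p>r$, the sum in (iii) is geometric at each point, and the last statement reads
\begin{equation}\label{cov}
K_0\approx\Big(\int(\W_1\mu)^{\frac{r(p-1)}{p-r}}d\mu\Big)^{\frac1r-\frac1p}.
\end{equation}
For $r=1$, this is Wolff's inequality for an arbitrary radial weight.

The boxes have a simple meaning. Suppose that $3J$ corresponds to a shell $\rho_1<|x|<\rho_2$ with $\rho_2\le2\rho_1$, and denote averages over $(\rho_1,\rho_2)$ by $\langle\cdot\rangle$. Then
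\[
\frac{\rho_1\alpha_J}{\rho_2-\rho_1}\approx\langle v\rangle^{1/p}\langle v^{1-p'}\rangle^{1/p'}.
\]
The right-hand side is the quantity which the Muckenhoupt condition requires to be bounded. Here it may be as large as it likes: the boxes are stretched by that factor in the tangential directions, until they fill the sphere.

The theorem does not cover $p=1$. When $q\ne p$, it does not address embeddings that are not accounted for by a multiplicative inequality.

Section \ref{necessity} proves the necessity of the conditions. After the preliminaries of Section \ref{background}, the sufficiency is obtained first for $r=1$ and $q=p$ (Section \ref{r=1}), which is the core of the paper. The cases $\beta\ge1$ and $\beta<1$ follow in Sections \ref{b>1} and \ref{b<1}. In Section \ref{example}, the criterion (i) is simplified for radial measures. We also find all the radial weights for which Sobolev's inequality holds with the same weight on both sides.

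Several tools are borrowed. The truncation argument is Maz'ya's \cite{Ma11}, and stopping conditions such as \eqref{adm} go back to Otelbaev \cite{MyOt88}. The passage from a dyadic Wolff inequality to conditions like (i) to (iii) follows the pattern known for Riesz potentials and for trees \cite{ARS02,COV00}. The new points are the choice \eqref{aperture} of the boxes and the two estimates which show that it is the right one without any doubling property (Lemma \ref{majorant} and Theorem \ref{core}).

\begin{remark}\label{rem}
If $\mu$ is absolutely continuous, continuity may be omitted from the definition of $X$, as in \cite{Ra11,Ra12}; see the end of Section \ref{r=1}. Also, the proof of Theorem \ref{main} only uses the right-hand side of \eqref{energy} below, where $\omega$ may have any positive density in $L^1_{loc}(I)$. Thus the radial and tangential derivatives may carry unrelated radial weights, which covers rotationally symmetric manifolds. Lastly, the system of dyadic intervals may be translated or dilated.
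\end{remark}

From now on, $C$ is a positive constant which depends at most on $N,p,q,r,\theta$ and may change from line to line, and $a\approx b$ means $C^{-1}a\le b\le Ca$. The letter $\lambda$ always denotes an element of $2^{\mathbb Z}$, and $t_\lambda:=t\lambda^{1-p/q}$ for every value of $\beta$. The dyadic parent of $J$ is $\widehat J$.

\section{Necessity}\label{necessity}

For $u\in X$, set $E_t(u):=\int(|\nabla u|^pv+(tw)^q|u|^p)\,dx$. In the variables $(s,y)$,
\begin{equation}\label{energy}
E_t(u)\approx\iint|\partial_su|^p\,ds\,dy+\iint|\nabla_yu|^p\,d\omega\,dy+\iint|u|^p\,d\nu_t\,dy.
\end{equation}
For a Borel set $F$, let $\capa_tF$ be the infimum of $E_t(u)$ over the $u\in X$ such that $u\ge1$ on $F\cap(I\times\Sp)$. The first lemma supplies all the test functions that we need.

\begin{lemma}\label{majorant}
Let $a_Q\ge0$ for $Q\in\T_t$, with only finitely many $a_Q\ne0$. There is $u\in X$ such that
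\[
u\ge\sum_Qa_Q\one_Q\qquad\text{and}\qquad E_t(u)\le C\sum_QR_Q^{1-p}a_Q^p.
\]
\end{lemma}

\begin{proof}
Only the boxes with $a_Q>0$ are considered. For $Q=J\times B$, write $|J|=2^{-j(Q)}$ and set
\[
\zeta_Q(s,y):=\big(1-2|J|^{-1}\dist(s,J)\big)_+\big(1-2^{k(J)}\dist(y,B)\big)_+.
\]
This function equals $1$ on $Q$ and vanishes outside a set $Q^*=2J\times B^*$ with $|B^*|\le C|B|$. Moreover, $|\partial_s\zeta_Q|\le2/|J|$ and $|\nabla_y\zeta_Q|\le2/\alpha_J$; note that $\nabla_y\zeta_Q=0$ when $k(J)=0$. With $g_Q:=a_Q\zeta_Q^2$ and $\delta:=1/(2p')$, define
\[
u:=\sum_{n\ge\min j(Q)}\ \max_{j(Q)\le n}2^{-\delta(n-j(Q))}g_Q.
\]
This is a compactly supported Lipschitz function on $\R\times\Sp$. By \eqref{adm}, it vanishes near every endpoint of $I$ where this is required, so its restriction is in $X$. A point lies in at most one box of each generation $n$, whence $u\ge\sum a_Q\one_Q$.

Fix a point $(s,y)$. For each $n$, choose a box at which the $n$th maximum is attained, and keep the previous choice whenever possible. Let $Q_1,\dots,Q_m$ be the distinct chosen boxes for which $g_Q(s,y)>0$, in order of appearance, and label their data by $i=1,\dots,m$. Then $j_1<\dots<j_m$ and $2^{\delta j_i}g_i$ is nondecreasing in $i$. At almost every point,
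\[
u\le C\sum_ia_i,\qquad|\partial_su|\le C\sum_i\frac{(g_ia_i)^{1/2}}{|J_i|},\qquad|\nabla_yu|\le C\sum_i\frac{(g_ia_i)^{1/2}}{\alpha_{J_i}}.
\]
All the intervals $2J_i$ contain $s$, so that
\begin{equation}\label{nest}
3J_l\subset3J_i\quad\text{if }j_l-j_i\ge3.
\end{equation}
Hence, if $j_m-j_i\ge3$, then $\alpha_{J_m}\le2^{-(j_m-j_i)/p'}\alpha_{J_i}$ and
\[
\frac{g_i}{\alpha_{J_i}}\le2^{-\delta(j_m-j_i)}\frac{g_m}{\alpha_{J_m}},\qquad
\frac{g_i}{|J_i|}\le2^{-(1-\delta)(j_m-j_i)}\frac{g_m}{|J_m|}.
\]
At most three indices $i$ are left out, and $g_i\le a_i$. By summing geometric series,
\[
|\partial_su|\le C\max_Q\frac{a_Q\one_{Q^*}}{|J|},\qquad|\nabla_yu|\le C\max_Q\frac{a_Q\one_{Q^*}}{\alpha_J}.
\]
Since $R_Q^{1-p}=|J|^{1-p}|B|$, the first two integrals in \eqref{energy} are at most $C\sum R_Q^{1-p}a_Q^p$.

For the third one, let $\kappa_J:=(|J|^{p-1}\nu_t(3J))^{1/p}\le1$. By \eqref{nest}, $\sum_i\kappa_{J_i}^{p'}\le C$. The sets $Q^*$ with $\kappa_J=0$ are null for $d\nu_t\,dy$. Outside them, H\"older's inequality gives $u^p\le C\sum_{\kappa_J>0}a_Q^p\kappa_J^{-p}\one_{Q^*}$. Integration yields the same bound.
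\end{proof}

Let $\Gamma(t)$ be the best constant such that
\begin{equation}\label{levels}
\sum_\lambda\lambda^r\mu(F_\lambda)\le\Gamma(t)\Big(\sum_\lambda\lambda^p\capa_{t_\lambda}F_\lambda\Big)^\beta
\end{equation}
for all finite families of Borel sets $F_\lambda$ with $\capa_{t_\lambda}F_\lambda<\infty$.

\begin{lemma}\label{trunc}
$K^r\approx\sup_tt^\gamma\Gamma(t)$. If $q=p$, then $K_0^r\approx\Gamma(1)$.
\end{lemma}

\begin{proof}
Set $M_t(u):=\int(|\nabla u|^pv+|twu|^q)\,dx$. Let $\Gamma'(t)$ be the best constant such that $\int|u|^rd\mu\le\Gamma'(t)M_t(u)^\beta$ whenever $u\in X$ and $M_t(u)<\infty$.

For such $u$, we have $\|\nabla u\|_{v,p}\le M_t(u)^{1/p}$ and $t\|wu\|_q\le M_t(u)^{1/q}$, the last power being $1$ if $q=\infty$. Thus $t^\gamma\Gamma'(t)\le K^r$. Conversely, if $\xi>\|\nabla u\|_{v,p}$ and $\eta>\|wu\|_q$, the choice $t=\xi^{p/q}/\eta$ gives $M_t(u)\le2\xi^p$, and so
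\[
\int|u|^rd\mu\le2^\beta t^\gamma\Gamma'(t)\,\xi^{\theta r}\eta^\gamma.
\]
Therefore $K^r\approx\sup_tt^\gamma\Gamma'(t)$. If $q=p$, it is clear that $K_0^r\approx\Gamma'(1)$.

It remains to see that $\Gamma'(t)\approx\Gamma(t)$. Observe that $\lambda^p(t_\lambda w)^q=(t\lambda w)^q$, also when $q=\infty$. Given $u$, the function
\begin{equation}\label{ulambda}
u_\lambda:=\min\{(|u|/\lambda-1)_+,1\}
\end{equation}
equals $1$ on $F_\lambda:=\{|u|\ge2\lambda\}$ and vanishes where $|u|\le\lambda$. Its gradient vanishes a.e.\ outside $\{\lambda<|u|<2\lambda\}$. Hence $\sum\lambda^pE_{t_\lambda}(u_\lambda)\le CM_t(u)$. Since $\int|u|^rd\mu\le C\sum\lambda^r\mu(F_\lambda)$, we get $\Gamma'(t)\le C\Gamma(t)$.

In the other direction, let $f_\lambda\in X$ with $f_\lambda\ge1$ on $F_\lambda$, and set
\[
u:=\max_\lambda\lambda\min\{(2f_\lambda-1)_+,1\}.
\]
Then $M_t(u)\le2^p\sum\lambda^pE_{t_\lambda}(f_\lambda)$ and $\sum\lambda^r\one_{F_\lambda}\le Cu^r$. Thus $\Gamma(t)\le C\Gamma'(t)$.
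\end{proof}

When $\beta\ge1$, let $G(t)$ be the best constant in $\mu(F)\le G(t)(\capa_tF)^\beta$, for sets of finite capacity. Since $z\mapsto z^\beta$ is superadditive, $\Gamma(t)=\sup_\lambda\lambda^{r-p\beta}G(t_\lambda)$. Also, $t^\gamma\lambda^{r-p\beta}=t_\lambda^\gamma$. By Lemma \ref{trunc}, Theorem \ref{main} is therefore reduced to
\begin{equation}\label{goal}
G(t)\approx A(t)\quad\text{if }\beta\ge1,\qquad\Gamma(t)\approx A(t)\quad\text{if }\beta<1.
\end{equation}

\begin{theorem}\label{nec}
$A(t)\le CG(t)$ if $\beta\ge1$, and $A(t)\le C\Gamma(t)$ if $\beta<1$.
\end{theorem}

\begin{proof}
We may assume that the right-hand sides are finite.

\textit{Case (i):} $\beta>1$. Take finitely many boxes $Q'\supseteq Q$ in $\T_t$ and let $D$ be the sum of their numbers $R_{Q'}$. Lemma \ref{majorant} with $a_{Q'}=R_{Q'}/D$ gives $\capa_tQ\le CD^{1-p}$. Hence $\mu(Q)D^{(p-1)\beta}\le CG(t)$.

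\textit{Case (ii):} $\beta=1$. As in Case (i), $\mu(Q)<\infty$ for $Q\in\T_t$. The functions \eqref{ulambda} satisfy $\sum\lambda^pE_t(u_\lambda)\le CE_t(u)$, so that $\int|u|^pd\mu\le CG(t)E_t(u)$ when $E_t(u)<\infty$. Take finitely many boxes $Q'\subseteq Q$ and set $S:=\sum R_{Q'}\mu(Q')^{p'}$. If $u$ is given by Lemma \ref{majorant} with $a_{Q'}=R_{Q'}\mu(Q')^{p'-1}$, then $E_t(u)\le CS$ and
\[
S\le\int_Qu\,d\mu\le\mu(Q)^{1/p'}(CG(t)S)^{1/p}.
\]
Thus $S\le CG(t)^{p'-1}\mu(Q)$.

\textit{Case (iii):} $\beta<1$. By monotone convergence, we may assume that $\mu$ is finite, keep only finitely many $\lambda$ and replace each $\W_{t_\lambda}\mu$ by a finite partial sum $U_\lambda$ of \eqref{wolff}. We claim that
\begin{equation}\label{weakcap}
\capa_{t_\lambda}\{U_\lambda>T\}\le CT^{1-p}\mu\{U_\lambda>T/2\},\qquad T>0.
\end{equation}
Let $\chi(z):=\min\{(2z/T-1)_+,1\}$. For a box $Q$ of the partial sum, let $z_Q$ be the sum of the coefficients of the boxes of that sum which strictly contain $Q$, and set
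\[
a_Q:=\chi\big(z_Q+R_Q\mu(Q)^{p'-1}\big)-\chi(z_Q)\le2T^{-1}R_Q\mu(Q)^{p'-1}.
\]
Then $\sum a_Q\one_Q=\chi(U_\lambda)$, and
\[
\sum R_Q^{1-p}a_Q^p\le CT^{1-p}\sum a_Q\mu(Q)=CT^{1-p}\int\chi(U_\lambda)\,d\mu.
\]
So \eqref{weakcap} follows from Lemma \ref{majorant}.

Now let $F_\lambda:=\{\lambda^{r-p}U_\lambda^{p-1}>\tau\}$ and $\Psi(\tau):=\sum\lambda^r\mu(F_\lambda)$. By \eqref{levels} and \eqref{weakcap},
\[
\Psi(\tau)\le C\Gamma(t)\tau^{-\beta}\Psi(2^{1-p}\tau)^\beta.
\]
The function $\Psi$ is bounded and vanishes for large $\tau$, so $Y:=\sup_\tau\tau^{\beta/(1-\beta)}\Psi(\tau)$ is finite. The last inequality gives $Y\le C\Gamma(t)Y^\beta$, that is, $Y^{1-\beta}\le C\Gamma(t)$.
\end{proof}

\section{Background}\label{background}

\subsection{Averages and maximal functions}

Let $P_k$ be the operator which averages a function on $\Sp$ over each set of $\B_k$, and let $h^*:=\sup_kP_k|h|$. By Doob's inequality, $\|h^*\|_p\le p'\|h\|_p$. We also use the $L^p(\R)$ bound for the uncentered Hardy-Littlewood maximal operator $\mathcal M$.

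For $k\ge1$, the sets of $\B_k$ are uniformly bi-Lipschitz images of cubes of side $2^{-k}$. Poincar\'e's inequality on these sets and on $\Sp$ gives
\begin{equation}\label{poincare}
|P_{k+1}h-P_kh|\le C2^{-k}P_k|\nabla h|,\qquad h\in W^{1,1}(\Sp),\ k\ge0.
\end{equation}

The dyadic Carleson embedding theorem holds for every measure (see, e.g., \cite{ARS02}). We need it in the following form. If $c_Q\ge0$ and $\sum_{Q'\subseteq Q}c_{Q'}\le T\mu(Q)<\infty$ for all $Q\in\T_t$, then for every Borel set $F$,
\begin{equation}\label{carleson}
\sum_{\mu(Q)>0}c_Q\Big(\frac{\mu(F\cap Q)}{\mu(Q)}\Big)^{p'}\le CT\mu(F).
\end{equation}

\subsection{A summation lemma}

\begin{lemma}\label{sum}
Let $f_j\ge0$, $j\in\mathbb Z$, be measurable functions on a measure space and let $\delta>0$. If $\int f_{j+n}f_j^{p'-1}\le2^{-\delta n}c_j$ for all $j$ and all $n\ge0$, then
\[
\int\Big(\sum_jf_j\Big)^{p'}\le C(p,\delta)\sum_jc_j.
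\]
\end{lemma}

\begin{proof}
We may assume that only finitely many $f_j$ are nonzero. By telescoping, $(\sum f_j)^{p'}\le p'\sum_lf_l(\sum_{j\le l}f_j)^{p'-1}$. Define $\eta$ by $\eta(p'-1)=\delta/2$. Since $\sum_{j\le l}f_j\le C(\eta)\max_{j\le l}2^{\eta(l-j)}f_j$, it follows that
\[
\Big(\sum_jf_j\Big)^{p'}\le C(p,\delta)\sum_j\sum_{n\ge0}2^{\delta n/2}f_{j+n}f_j^{p'-1}.
\]
Now integrate.
\end{proof}

\subsection{A Hardy-type inequality}

The next lemma is a version of an estimate of Otelbaev's type. A proof is included because no regularity of $\nu$ can be assumed.

\begin{lemma}\label{hardy}
Let $\nu$ be a Borel measure on $\R$. Let $\mathcal D_0$ be a family of disjoint dyadic intervals $J$ such that $|\widehat J|^{p-1}\nu(4\widehat J)>1$. If $f\ge0$ is locally absolutely continuous on $\R$, then
\[
\sum_{J\in\mathcal D_0}|J|^{1-p}\Big(\frac1{|J|}\int_Jf\Big)^p\le C\int|f'|^pds+C\int f^pd\nu.
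\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal D_0$ is finite. The average of $f$ over $J$ is at most $\inf_{4\widehat J}f+8|J|\inf_J\mathcal Mf'$. The second term contributes at most $C\int(\mathcal Mf')^p\le C\int|f'|^p$.

For the first term, fix $\tau>0$ and consider the $J\in\mathcal D_0$ with $\inf_{4\widehat J}f>\tau$. Examine them in order of increasing length, and select $J$ when $4\widehat J$ meets none of the intervals $4\widehat J_0$ with $J_0$ already selected. For every $J$ considered, $4\widehat J$ then meets some $4\widehat J_0$ with $J_0$ selected and $|J_0|\le|J|$. Given $J_0$, there are at most $C$ such $J$ of each length. Since $p>1$,
\[
\sum_J|J|^{1-p}\le C\sum_{J_0}|J_0|^{1-p}\le C\sum_{J_0}\nu(4\widehat J_0)\le C\nu\{f>\tau\}.
\]
Integration against $p\tau^{p-1}d\tau$ completes the proof.
\end{proof}

\section{The embedding theorem when $r=1$ and $q=p$}\label{r=1}

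The following theorem is the upper bound in \eqref{cov} for $r=1$. It is stated for every $E_t$, since $(tw)^q$ is just an arbitrary radial function with values in $[0,\infty]$.

\begin{theorem}\label{core}
Let $t>0$ and $u\in X$. If $E_t(u)<\infty$ and $\E:=\int\W_t\mu\,d\mu<\infty$, then
\[
\int|u|\,d\mu\le CE_t(u)^{1/p}\E^{1/p'}.
\]
\end{theorem}

In this section, $t$ is fixed and $\E<\infty$. For an admissible dyadic interval $J$, set
\[
m_J:=\sum_{B\in\B_{k(J)}}\frac{\mu(J\times B)}{|B|}\one_B,\qquad\varepsilon_J:=|J|\,\|m_J\|_{p'}^{p'},\qquad e_j:=\sum_{|J|=2^{-j}}\varepsilon_J,
\]
where the norm is taken on $\Sp$. Then $\E=\sum_je_j$, and
\begin{equation}\label{pair}
\int_{J\times\Sp}h(y)\,d\mu=\int_{\Sp}h\,m_J\,dy
\end{equation}
whenever $h$ is constant on the sets of $\B_k$ for some $k\le k(J)$.

The next two lemmas are dual to the estimates needed for the radial and the tangential derivatives, respectively.

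\begin{lemma}\label{radial}
$\displaystyle\iint\Big(\sum_J\one_J(s)m_J(y)\Big)^{p'}ds\,dy\le C\E$, where $J$ runs over the admissible dyadic intervals.
\end{lemma}

\begin{proof}
Let $f_j:=\sum_{|J|=2^{-j}}\one_Jm_J$. If $J'\subset J$, then $k(J)\le k(J')$. By \eqref{pair},
\[
\sum_{J'\subset J,\ |J'|=2^{-n}|J|}|J'|\int m_{J'}m_J^{p'-1}dy=2^{-n}|J|\int_{J\times\Sp}m_J^{p'-1}d\mu=2^{-n}\varepsilon_J.
\]
Thus $\iint f_{j+n}f_j^{p'-1}\le2^{-n}e_j$, and Lemma \ref{sum} applies.
\end{proof}

The tangential estimate is harder, because the apertures of an interval, of its parent and of its neighbors need not be comparable. Call a dyadic interval $J$ \emph{inner} if it meets $I$ and $|J|^{p-1}\nu_t(4J)\le1$. Inner intervals are admissible, and their dyadic subintervals which meet $I$ are inner. Let $\mathcal D$ be the family of inner intervals whose parent is inner, and let
\[
\mathcal D':=\{J\in\mathcal D:\omega(4\widehat J)<\infty\}.
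\]

\begin{lemma}\label{tangential}
There are intervals $Z_J$, $J\in\mathcal D'$, with $3\widehat J\subset Z_J\subset4\widehat J$, such that the function
\[
H(s,y):=\sum_{J\in\mathcal D'}\frac{\one_{Z_J}(s)}{\omega(Z_J)}\sum_{k(\widehat J)\le k<k(J)}2^{-k}P_km_J(y)
\]
satisfies $\iint H^{p'}d\omega\,dy\le C\E$.
\end{lemma}

\begin{proof}
\textit{Step 1: Choice of $Z_J$.} Consider the intervals $Z^l:=(4-2^{-l})\widehat J$, $l\ge0$. Since $0<\omega(3\widehat J)\le\omega(4\widehat J)<\infty$, there is a least $l=l(J)$ such that $\omega(Z^{l+1})\le2\omega(Z^l)$. Set $Z_J:=Z^l$ and $Z_J^+:=Z^{l+1}$. The interval $Z_J^+$ extends $Z_J$ by $2^{-l-1}|J|$ on each side, and
\begin{equation}\label{doubling}
\omega(Z_J^+)\le2\omega(Z_J),\qquad\sigma_J:=\big(|\widehat J|^{p-1}\omega(Z_J)\big)^{1/p}\ge2^{l/p}\alpha_{\widehat J}.
\end{equation}
The second inequality is due to the minimality of $l$. It will compensate for the thinness of $Z_J^+\setminus Z_J$. Note also that
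\begin{equation}\label{identity}
\sigma_J^{p'}\omega(Z_J)^{1-p'}=2|J|.
\end{equation}

\textit{Step 2: Splitting of $H$.} If $k\ge k(\widehat J)$, then $2^{-k}\le\alpha_{\widehat J}\le2^{-l/p}\sigma_J$. Hence there is a unique integer $i\ge0$ such that
\begin{equation}\label{offset}
2^{-i-1}\sigma_J<2^{-k}\le2^{-i}\sigma_J,
\end{equation}
and it satisfies $l(J)<p(i+1)$. For given $J$ and $i$, at most one $k$ with $k(\widehat J)\le k<k(J)$ satisfies \eqref{offset}. Set
\[
H_{J,i}:=\frac{\sigma_J}{\omega(Z_J)}\one_{Z_J}P_km_J
\]
if there is such a $k$, and $H_{J,i}:=0$ otherwise. Then $H\le\sum_i2^{-i}\sum_JH_{J,i}$, so it suffices to prove that
\begin{equation}\label{fixedi}
\Big\|\sum_JH_{J,i}\Big\|_{L^{p'}(d\omega\,dy)}\le C(i+1)\E^{1/p'}.
\end{equation}
Fix $i$ and let $f_j:=\sum_{|J|=2^{-j}}H_{J,i}$. The intervals $4\widehat J$ with $|J|=2^{-j}$ have bounded overlap. By \eqref{identity},
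\begin{equation}\label{diag}
\iint f_j^{p'}d\omega\,dy\le Ce_j.
\end{equation}

\textit{Step 3: Distant generations.} Let $d$ be the least integer such that
\[
d\ge p(i+1)+3\qquad\text{and}\qquad d(p-1)\ge p(i+1)+1,
\]
so that $d\le C(i+1)$. We claim that
\begin{equation}\label{offdiag}
\iint f_{j+n}f_j^{p'-1}d\omega\,dy\le C2^{d-n/p'}(e_j+e_{j+d})\qquad\text{if }n\ge d+3.
\end{equation}
Let $|J|=2^{-j}$ with $H_{J,i}\ne0$, and let $k$ be as in \eqref{offset}. Consider an interval $J'\in\mathcal D'$ with $|J'|=2^{-n}|J|$, $H_{J',i}\ne0$ and $Z_{J'}\cap Z_J\ne\emptyset$. Let $k'$ be its index in \eqref{offset}, and let $L$ be the dyadic interval of length $2^{-d}|J|$ containing $J'$.

We have $|Z_{J'}|\le8|J'|\le|L|$ and $3|L|<2^{-l(J)-1}|J|$. Therefore both $Z_{J'}$ and $3L$ are contained in $Z_J^+$. This has three consequences. First, $L$ is admissible, because $3L\subset4\widehat J$ and $\widehat J$ is inner. Second, by \eqref{doubling},
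\[
\sigma_{J'}\le2\cdot2^{-n/p'}\sigma_J.
\]
Third, by \eqref{doubling}, \eqref{offset} and the choice of $d$,
\[
\alpha_L^p\le2^{1-d(p-1)}\sigma_J^p\le2^{-p(i+1)}\sigma_J^p<2^{-kp},
\]
so that $k(L)\ge k$.

Set $h:=(P_km_J)^{p'-1}$. Since $P_{k'}$ is symmetric and $k'<k(J')$, \eqref{pair} gives
\[
\int(P_{k'}m_{J'})h\,dy=\int_{J'\times\Sp}P_{k'}h\,d\mu\le\int_{J'\times\Sp}h^*d\mu.
\]
Together with \eqref{identity} and the bound for $\sigma_{J'}$, this yields
\[
\iint H_{J',i}H_{J,i}^{p'-1}d\omega\,dy\le C2^{-n/p'}|J|\int_{J'\times\Sp}h^*d\mu.
\]
Now sum over the intervals $J'$ contained in a given $L$. The function $h^*$ is constant on the sets of $\B_k$, and $k\le k(L)$. By \eqref{pair} and the inequalities of H\"older, Doob and Young,
\[
|J|\int_{L\times\Sp}h^*d\mu=|J|\int h^*m_L\,dy\le C|J|\,\|m_J\|_{p'}^{p'-1}\|m_L\|_{p'}\le C(\varepsilon_J+2^d\varepsilon_L).
\]
Since $L\subset4\widehat J$, at most $C2^d$ intervals $L$ occur for a given $J$, and each $L$ occurs for at most $C$ intervals $J$. Also, $f_j^{p'-1}\le C\sum_{|J|=2^{-j}}H_{J,i}^{p'-1}$ by bounded overlap. Summation over $L$ and $J$ proves \eqref{offdiag}.

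\textit{Step 4: Conclusion.} Let $n_0:=\lceil2p'd\rceil+3$. If $n\ge n_0$, then $2^{d-n/p'}\le2^{-n/(2p')}$. Keep only the $f_j$ with $j$ in one residue class modulo $n_0$ and replace the others by $0$. By \eqref{diag} and \eqref{offdiag}, Lemma \ref{sum} applies with $\delta=1/(2p')$ and $c_j=C(e_j+e_{j+d})$. So the sum over that class has norm at most $C\E^{1/p'}$. There are $n_0\le C(i+1)$ classes, and \eqref{fixedi} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We may assume $u\ge0$ and $\mu\ne0$. Then $\nu_t\ne0$, for otherwise all the ancestors of a box of positive measure would be in $\T_t$ and $\E$ would be infinite. Consequently, every inner interval lies in a maximal one. Let $\mathcal D_0$ be the family of maximal inner intervals.

For a.e.\ $y$, the function $u(\cdot,y)$ is locally absolutely continuous on $I$, with derivative in $L^p(I)$. Extend it beyond each finite endpoint of $I$ by its limit at that endpoint. This does not change the right-hand side of \eqref{energy}, and $\|u(s,\cdot)\|_1$ is locally bounded on $\R$.

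If $s\in I$ lies in no inner interval, every neighborhood of $s$ has infinite $\nu_t$-measure. Then $u(s,y)=0$ for a.e.\ $y$, hence for all $y$. Otherwise, set
\[
\bar u_J(y):=\frac1{|J|}\int_Ju(s',y)\,ds',\qquad U_J:=P_{k(J)}\bar u_J.
\]
As $J$ shrinks to $s$, its aperture tends to $0$, and $U_J(y)\to u(s,y)$ by continuity. By telescoping and \eqref{pair},
\begin{equation}\label{telescope}
\int u\,d\mu\le\sum_{J\in\mathcal D_0}\int U_Jm_J\,dy+\sum_{J\in\mathcal D}\int|U_J-U_{\widehat J}|\,m_J\,dy.
\end{equation}
By H\"older's inequality, and by Lemma \ref{hardy} applied to $u(\cdot,y)$, the first sum is at most
\[
\Big(\sum_{J\in\mathcal D_0}|J|^{1-p}\|\bar u_J\|_p^p\Big)^{1/p}\E^{1/p'}\le CE_t(u)^{1/p}\E^{1/p'}.
\]

We turn to the second sum. For $J\in\mathcal D'$, let $Z_J$ be as in Lemma \ref{tangential}. For $J\in\mathcal D\setminus\mathcal D'$, let $Z_J\subset4\widehat J$ be a measurable set with $0<\omega(Z_J)<\infty$, to be chosen below. The function
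\[
g_J(y):=\frac1{\omega(Z_J)}\int_{Z_J}u(s,y)\,d\omega(s)
\]
is in $W^{1,1}(\Sp)$, and its gradient is the corresponding average of $\nabla_yu$. Both $|\bar u_J-g_J|$ and $|\bar u_{\widehat J}-g_J|$ are at most $\int_{4\widehat J}|\partial_su|\,ds$.

Let $\Phi:=\mathcal M((\partial_su)^*)$, where $*$ acts in $y$ and $\mathcal M$ acts in $s$. Then $\iint\Phi^p\,ds\,dy\le CE_t(u)$, and $P_k\int_{4\widehat J}|\partial_su|\,ds\le8\int_J\Phi\,ds$ for every $k$. By \eqref{poincare},
\begin{align*}
|U_J-U_{\widehat J}|&\le16\int_J\Phi\,ds+|P_{k(J)}g_J-P_{k(\widehat J)}g_J|\\
&\le16\int_J\Phi\,ds+C\sum_{k(\widehat J)\le k<k(J)}2^{-k}P_k|\nabla g_J|.
\end{align*}
Insert this in \eqref{telescope}. The terms with $\Phi$ contribute at most
\[
16\iint\Phi\sum_J\one_Jm_J\,ds\,dy\le CE_t(u)^{1/p}\E^{1/p'},
\]
by Lemma \ref{radial}. By the symmetry of $P_k$ and Lemma \ref{tangential}, the other terms with $J\in\mathcal D'$ contribute at most
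\[
C\iint|\nabla_yu|\,H\,d\omega\,dy\le CE_t(u)^{1/p}\E^{1/p'}.
\]
Finally, the remaining term for $J\in\mathcal D\setminus\mathcal D'$ is at most
\[
C\|\nabla g_J\|_p\|m_J\|_{p'}\le C\omega(Z_J)^{-1/p}E_t(u)^{1/p}\|m_J\|_{p'}.
\]
Here $\omega(4\widehat J)=\infty$ and $\omega$ is $\sigma$-finite, so $\omega(Z_J)$ can be taken as large as we wish. The sum of these terms can thus be made arbitrarily small.
\end{proof}

Continuity of $u$ was only used to obtain \eqref{telescope}. Without it, $u$ still vanishes a.e.\ over the complement of the inner intervals, and elsewhere $U_J\to u$ a.e.\ by the martingale convergence theorem. This is enough when $\mu$ is absolutely continuous, as stated in Remark \ref{rem}.

Denote by $\mu_F$ the restriction of $\mu$ to $F$.

\begin{corollary}\label{capcor}
Let $F\subset\R^N_*$ be compact, with $\capa_tF<\infty$. If $\int_F\W_t\mu_F\,d\mu\le T\mu(F)$ for some $T<\infty$, then $\mu(F)\le CT^{p-1}\capa_tF$.
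\end{corollary}

\begin{proof}
Theorem \ref{core} for $\mu_F$ gives $\mu(F)\le C(\capa_tF)^{1/p}(T\mu(F))^{1/p'}$.
\end{proof}

Since $\mu$ is inner regular, only compact sets need be considered in the definitions of $G(t)$ and $\Gamma(t)$.

\section{The embedding theorem when $\beta\ge1$}\label{b>1}

\begin{theorem}\label{suff1}
If $\beta\ge1$, then $G(t)\approx A(t)$.
\end{theorem}

\begin{proof}
One inequality is in Theorem \ref{nec}. For the other, assume $A:=A(t)<\infty$, and let $F$ be compact with $\capa_tF<\infty$ and $\mu(F)>0$.

\textit{Case (i):} $\beta>1$. Set $D_Q:=\sum_{Q'\supseteq Q}R_{Q'}$, which is finite if $\mu(Q)>0$. Then
\[
\mu_F(Q)^{p'-1}\le\min\{\mu(F)^{p'-1},A^{p'-1}D_Q^{-\beta}\}.
\]
Along the chain of boxes containing a given point, the numbers $R_Q$ are the increments of $D_Q$. Therefore
\[
\W_t\mu_F\le\int_0^\infty\min\{\mu(F)^{p'-1},A^{p'-1}z^{-\beta}\}\,dz=\frac\beta{\beta-1}\big(A^{1/\beta}\mu(F)^{1-1/\beta}\big)^{p'-1}.
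\]
By Corollary \ref{capcor}, $\mu(F)\le CA(\capa_tF)^\beta$.

\textit{Case (ii):} $\beta=1$. By \eqref{carleson} with $c_Q=R_Q\mu(Q)^{p'}$,
\[
\int_F\W_t\mu_F\,d\mu=\sum_{Q\in\T_t}R_Q\mu(F\cap Q)^{p'}\le CA^{p'-1}\mu(F).
\]
Corollary \ref{capcor} gives $\mu(F)\le CA\capa_tF$.
\end{proof}

\section{The embedding theorem when $\beta<1$}\label{b<1}

\begin{theorem}\label{suff2}
If $\beta<1$, then $\Gamma(t)\approx A(t)$.
\end{theorem}

\begin{proof}
Again, one inequality is in Theorem \ref{nec}. Let $A(t)<A<\infty$, let $F_\lambda$ be as in \eqref{levels} and let $\sum\lambda^p\capa_{t_\lambda}F_\lambda<S<\infty$. Given $\tau>0$, set
\[
O_\lambda:=\{\lambda^{r-p}(\W_{t_\lambda}\mu)^{p-1}>\tau\}.
\]
Corollary \ref{capcor}, applied to the compact subsets of $F_\lambda\setminus O_\lambda$, shows that
\[
\lambda^r\mu(F_\lambda\setminus O_\lambda)\le C\tau\lambda^p\capa_{t_\lambda}F_\lambda.
\]
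By the definition of $A(t)$, it follows that
\[
\sum_\lambda\lambda^r\mu(F_\lambda)\le C\tau S+(A\tau^{-\beta})^{1/(1-\beta)}.
\]
With $\tau=AS^{\beta-1}$, the right-hand side is at most $CAS^\beta$.
\end{proof}

Theorems \ref{suff1} and \ref{suff2} establish \eqref{goal}, which completes the proof of Theorem \ref{main}.

\section{An example}\label{example}

Suppose now that $\mu$ is rotation invariant and set $\bar\mu(J):=\mu(J\times\Sp)$. If $\beta\le1$, the factors $|B|$ cancel in the definition of $A(t)$, so the apertures play no role. If $\beta>1$, the criterion becomes a condition of Muckenhoupt-Bradley type, with one extra factor which accounts for the nonradial functions.

\begin{theorem}\label{radialmu}
If $\mu$ is rotation invariant and $\beta>1$, then
\begin{equation}\label{simple}
K^r\approx\sup\frac{t^\gamma\,\bar\mu(J)\,|J|^{(p-1)\beta}}{\min\{1,\alpha_J\}^{(N-1)(\beta-1)}},
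\end{equation}
where the supremum is over all $t>0$ and all $t$-admissible intervals $J=[s_1,s_2)$.
\end{theorem}

\begin{proof}
Let $A'(t):=\sup_{Q\in\T_t}\mu(Q)R_Q^{(p-1)\beta}\le A(t)$. If $Q=J\times B$ has positive measure and $Q'=J'\times B'\in\T_t$ contains $Q$, then $\mu(Q')\ge\mu(Q)|B'|/|B|$. Hence
\[
R_{Q'}^{(p-1)\beta}\le\frac{A'(t)}{\mu(Q)}\frac{|B|}{|B'|}.
\]
The numbers $R_{Q'}$ with the same $B'$ add up to at most twice their supremum, and the remaining sum over $B'$ is geometric. Thus $A(t)\le CA'(t)$. Since $|B|\approx\min\{1,\alpha_J\}^{N-1}$, this proves \eqref{simple} with dyadic intervals only. Every interval $[s_1,s_2)$ belongs to a translated and dilated dyadic system, so the general statement follows from Remark \ref{rem}.
\end{proof}

\textbf{Example 1.} Let $q=\infty$, $w=|x|^a$, $v=|x|^b$ and $d\mu=|x|^cdx$, with no boundary condition. To fix ideas, assume $a>0$, $b-p+N>0$ and $\theta r>p$. A $t$-admissible interval corresponds to a shell of inner radius $\rho\le t^{-1/a}$ and width $h\rho$, with $h$ bounded. All small $h$ and all $\rho\le\frac12t^{-1/a}$ occur. Up to constants which now also depend on $b$ and $c$, the quotient in \eqref{simple} is
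\[
t^\gamma\rho^{\,c+N-\beta(b-p+N)}h^{N-\beta(N-p)},\qquad\beta=\theta r/p.
\]
It is bounded if and only if
\[
\frac{c+N}r=\theta\,\frac{b-p+N}p+(1-\theta)a\qquad\text{and}\qquad\theta r(N-p)\le Np.
\]
These are the conditions found in \cite{Ra11}.

\smallskip
\textbf{Example 2.} Theorem \ref{radialmu} determines the radial weights for which Sobolev's inequality keeps its classical exponent.

\begin{corollary}\label{sobolev}
Let $p<N$ and $p^*:=Np/(N-p)$, and assume \eqref{hyp}. There is $K<\infty$ such that
\begin{equation}\label{oneweight}
\Big(\int|u|^{p^*}v\,dx\Big)^{1/p^*}\le K\Big(\int|\nabla u|^pv\,dx\Big)^{1/p}
\end{equation}
for all $u\in W^{1,1}(\R^N_*)$ with compact support in $\R^N_*$ if and only if this is true for the radial ones and $\operatorname{ess\,inf}v>0$.
\end{corollary}

\begin{proof}
Use Theorem \ref{radialmu} with $w=0$, $\theta=1$ and $\beta=N/(N-p)$. The admissible intervals are those with $3J\subset\overline I$.

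If $\alpha_J\ge1$, the quotient in \eqref{simple} is $\bar\mu(J)|J|^{(p-1)\beta}$. It is bounded as soon as \eqref{oneweight} holds for the radial functions $(1-2|J|^{-1}\dist(s,J))_+$. If $\alpha_J<1$, the $(N-p)$th power of the quotient is
\begin{equation}\label{small}
\bar\mu(J)^{N-p}\,|J|^{p-1}\,\omega(3J)^{1-N}.
\end{equation}
Let $J$ be centered at $s(\rho)$ and shrink to that point. For a.e.\ $\rho$, \eqref{small} tends to a fixed positive multiple of $v(\rho)^{-p}$. So $\operatorname{ess\,inf}v>0$ is necessary.

Conversely, assume $v\ge1$ with no loss of generality. Let $\alpha_J<1$ and let $3J$ correspond to $(\rho_1,\rho_2)$. By H\"older's inequality,
\[
\log(\rho_2/\rho_1)\le|3J|^{1/p'}\omega(3J)^{1/p}\le3.
\]
Therefore $\bar\mu(J)\le C\rho_1^p\,\omega(3J)$. Since $v\ge1$, we also have
\[
|J|\le C(\rho_2-\rho_1)\rho_1^{(N-1)(1-p')},\qquad\omega(3J)\ge C^{-1}(\rho_2-\rho_1)\rho_1^{N-1-p}.
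\]
Thus \eqref{small} is at most $C\rho_1^{p(N-p)}(|J|/\omega(3J))^{p-1}\le C$.
\end{proof}

By Bradley's theorem \cite{Br78}, \eqref{oneweight} holds for radial functions if
\[
\sup_{\rho>0}\Big(\int_0^\rho v\,\xi^{N-1}d\xi\Big)^{1/p^*}\Big(\int_\rho^\infty(v\,\xi^{N-1})^{1-p'}d\xi\Big)^{1/p'}<\infty.
\]
Hence Sobolev's inequality \eqref{oneweight} is true for every radial $v\ge1$ whose averages over the balls centered at the origin are bounded, however irregular $v$ may be.

One such weight is $v(\rho)=1+(\rho-1)^{-1/2}\one_{(1,2)}(\rho)$, which is not doubling. For this weight, the Riesz potential of order one does not map $L^p(v)$ into $L^{p^*}(v)$. To see this, apply it to the characteristic function of $\{|x|<1\}\cap B(x_0,\epsilon)$ with $|x_0|=1$. The quotient of the two norms is at least a constant times $\epsilon^{-1/(2p^*)}$. So even this simple instance of Corollary \ref{sobolev} cannot be obtained from a two-weight estimate for that potential.

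\end{document}
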